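\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Splitting Holomorphic Gerbes on Compact K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\tiny \tableofcontents}

\begin{abstract}
We study which holomorphic gerbes on a compact K\"ahler manifold $X$ become trivial on a compact complex manifold lying over $X$. The gerbes are not assumed to be torsion and $X$ is not assumed to be projective. We construct one principal bundle, under a complex torus of dimension $h^{0,2}(X)$, which splits all topologically trivial gerbes at once. On a K3 surface or an irreducible hyperk\"ahler manifold its fibers are elliptic curves. We then construct a tower of two principal torus bundles which splits every gerbe whose topological class is a sum of cup products. In particular, all gerbes on a complex torus are split by a single compact manifold. Up to torsion, the cup product condition is also necessary for splitting by a fibration with unipotent monodromy. Finally, we give gerbes on hyperk\"ahler fourfolds which are not split by any proper surjection.
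\end{abstract}

\section{Introduction}\label{intro}
Grothendieck \cite{Gr1968} asked in the 1960s whether every torsion class in $H^{2}(X,\cO^{\times})$ comes from a bundle of projective spaces. For projective varieties this is a theorem of Gabber \cite{dJ}. In the analytic category it was proved for complex tori by Elencwajg and Narasimhan \cite{ElNa1983}, for K3 surfaces by Huybrechts and Schr\"oer \cite{HuSc2003}, and under hypotheses on the first two homotopy groups by Schr\"oer \cite{Sc2005}. For compact K\"ahler manifolds it is open, see \cite{Hot2023}. A gerbe which comes from a projective bundle becomes trivial on the total space of that bundle, and we say that the bundle {\it splits} it. The following problem is therefore a weak form of Grothendieck's question, and it also makes sense for gerbes of infinite order.
\begin{quote}
{\it Which gerbes on a compact K\"ahler manifold are split by a smooth family of compact complex manifolds?}
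\end{quote}

There is earlier work on two analogous problems. In algebraic geometry, Clark and Saltman asked whether every Brauer class is split by a curve of genus one, see \cite{dJHo2012}. Ho and Lieblich \cite{HoLi2021} split Brauer classes by torsors under abelian varieties. Huybrechts and Mattei \cite{HuMa2023} showed that for the unramified classes on a projective variety one can fix the abelian variety over the function field and vary only the torsor. These constructions start from curves and so do not apply to a general K\"ahler manifold. In differential geometry, a splitting presents the gerbe as a bundle gerbe in the sense of Murray \cite{Mur1996}. There it is immediate that a sum of cup products of classes of degrees one and two is split by a product of circle bundles, and Murray and Stevenson \cite{MuSt2011} studied the obstructions to finite dimensional presentations in general. To imitate this holomorphically one would want the classes of degree two to come from line bundles, and on a non-algebraic manifold they usually do not.

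We will use principal torus bundles whose Chern classes are not of type $(1,1)$. In Theorem \ref{thm:trivial} we show that one such bundle, with fibers of dimension $h^{0,2}(X)$, splits every topologically trivial gerbe. Hence the weak form of Grothendieck's question has a positive answer for all compact K\"ahler manifolds with $H^{3}(X,\Z)$ torsion free, with a family that does not depend on the gerbe. When $h^{0,2}(X)=1$ the fibers have genus one. Our main result, Theorem \ref{thm:main}, gives a tower of two torus bundles which splits every gerbe whose topological class is a sum of cup products. Theorem \ref{thm:iff} supplies a converse. Corollary \ref{cor:CY} solves the problem completely, up to passing to a power of the gerbe, when $c_{1}(X)=0$.

We do not answer Grothendieck's question itself. Our splitting manifolds are in general not K\"ahler and they do not produce Azumaya algebras. We also leave open the case of torsion classes in $H^{3}(X,\Z)$ which are not sums of cup products.

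The existence criterion for torus bundles that we use is standard, see H\"ofer \cite{Hof1993}. The idea that a torsor under a torus determines gerbes parameterized by the dual torus is familiar from Fourier--Mukai duality, see Donagi and Pantev \cite{DoPa2008} and, for principal elliptic bundles, Br\^{\i}nz\u{a}nescu, Halanay and Trautmann \cite{BrHaTr2013}.

\section{Conventions}\label{convent}
All manifolds are connected. The letter $M$ denotes a compact complex manifold and $X$ denotes a compact K\"ahler manifold. A complex torus is always compact. We write $\exp(z)=e^{2\pi i z}$ and use the exact sequence
\begin{equation}\label{eqn:exp}
H^{2}(M,\Z)\to H^{2}(M,\cO)\xrightarrow{\ \exp\ } H^{2}(M,\cO^{\times})\xrightarrow{\ t\ } H^{3}(M,\Z)\to H^{3}(M,\cO).
\end{equation}
Only equivalence classes of gerbes will matter, so by a {\it gerbe} we mean an element $\alpha\in H^{2}(M,\cO^{\times})$. Its {\it topological class} is $t(\alpha)$, and it is {\it topologically trivial} if $t(\alpha)=0$. A holomorphic map $f:Y\to M$ {\it splits} $\alpha$ if $f^{*}\alpha=1$.

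The image of $a\in H^{2}(M,\C)$ in $H^{2}(M,\cO)$ is denoted by $a^{\cO}$, and
\[
N(M)=\{a\in H^{2}(M,\C)\mid a^{\cO}=0\}.
\]
We write $F^{1}\mathcal{A}^{k}(M)$ for the smooth complex $k$-forms whose component of type $(0,k)$ vanishes. The class of a closed form in $F^{1}\mathcal{A}^{2}(M)$ lies in $N(M)$. For a K\"ahler manifold, $N(X)=H^{2,0}(X)\oplus H^{1,1}(X)$.

\section{Some Facts About Principal Torus Bundles}\label{bundles}
Let $T=V/\Lambda$ be a complex torus and put $L=\mathrm{Hom}(\Lambda,\Z)=H^{1}(T,\Z)$. Then
\[
L_{\C}=\mathrm{Hom}_{\R}(V,\C)=L^{1,0}\oplus L^{0,1},
\]
where $L^{1,0}$ consists of the complex linear maps and $L^{0,1}$ is its conjugate. Conversely, any lattice $L$ with such a decomposition comes from a complex torus.

Let $\cO(T)$ be the sheaf of holomorphic maps from $M$ to $T$. The sequence $0\to\Lambda\to\cO\otimes V\to\cO(T)\to 0$ gives an exact sequence
\begin{equation}\label{eqn:torus}
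H^{1}(M,\cO(T))\to \mathrm{Hom}(L,H^{2}(M,\Z))\to \mathrm{Hom}_{\C}(L^{1,0},H^{2}(M,\cO)).
\end{equation}
The first map sends a holomorphic principal $T$-bundle to its {\it Chern class} $\tau$. We use the same letter for the induced map $L_{\C}\to H^{2}(M,\C)$. The second map sends $\tau$ to $l\mapsto\tau(l)^{\cO}$.

\begin{lem}[cf.\ \cite{Hof1993}]\label{lem:exist}
A homomorphism $\tau:L\to H^{2}(M,\Z)$ is the Chern class of a holomorphic principal $T$-bundle $p:Y\to M$ if and only if $\tau(L^{1,0})\subset N(M)$. In this case $p^{*}\tau(l)=0$ in $H^{2}(Y,\Z)$ for all $l\in L$.
\end{lem}
{\bf Proof.}
The first statement is the exactness of (\ref{eqn:torus}). The second holds because the pullback of a principal bundle to its own total space is trivial.
\hfill $\Box$

\medskip
We are free to choose the torus. The next lemma uses this freedom to kill a prescribed group of classes.

\begin{lem}\label{lem:kill}
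Let $A\subset H^{2}(M,\Z)$ be a subgroup and let $W\subset H^{2}(M,\C)$ be its complex span. Suppose that $K\subset W\cap N(M)$ is a complex subspace with $K+\overline{K}=W$. Then there is a holomorphic principal torus bundle over $M$ whose Chern class satisfies
\[
\tau(L)=A,\qquad \tau(L^{1,0})=K.
\]
\end{lem}
{\bf Proof.}
The space $K\cap\overline{K}$ has a basis $\rho_{1},\dots,\rho_{r}$ of real classes. Choose a complement $K'$ to it in $K$, so that
\[
W=K'\oplus\overline{K'}\oplus(K\cap\overline{K}).
\]
Since $A$ is finitely generated, there is a surjection $\tau:L\to A$ from a free abelian group whose rank is even and at least $r+\dim W$. Choose a splitting $L_{\R}=W_{\R}\oplus P$, where $W_{\R}$ is the space of real classes in $W$ and $P$ is the kernel of $\tau$ on $L_{\R}$. As $\dim W\equiv r$ modulo $2$, the space $P$ has a basis of the form
\[
u_{1},\dots,u_{r},\quad v_{1},w_{1},\dots,v_{s},w_{s}.
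\]
Let $L^{1,0}$ be spanned by $K'$, the vectors $\rho_{j}+iu_{j}$ and the vectors $v_{k}+iw_{k}$. Then $L_{\C}=L^{1,0}\oplus\overline{L^{1,0}}$ and $\tau(L^{1,0})=K$. Now apply Lemma \ref{lem:exist}.
\hfill $\Box$

\medskip
We will also need a connection adapted to the complex structure. A local holomorphic trivialization of $p:Y\to M$ gives a $V$-valued connection form of type $(1,0)$, and a partition of unity on $M$ glues these to a global one. Composing it with elements of $L_{\C}$ gives linear maps
\[
\eta:L_{\C}\to\mathcal{A}^{1}(Y),\qquad \kappa:L_{\C}\to\mathcal{A}^{2}(M),\qquad d\eta(l)=p^{*}\kappa(l),
\]
which commute with conjugation. The form $\eta(l)$ restricts on each fiber to the translation invariant form $l$. The closed form $\kappa(l)$ represents $\tau(l)$, up to a universal sign which will play no role. If $l\in L^{1,0}$, then $\eta(l)$ has type $(1,0)$ and hence $\kappa(l)\in F^{1}\mathcal{A}^{2}(M)$.

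\section{Topologically Trivial Gerbes}\label{trivial}
By (\ref{eqn:exp}), the topologically trivial gerbes form the quotient of $H^{2}(M,\cO)$ by the image of $H^{2}(M,\Z)$. This image is usually not discrete. If it contains a lattice, then the group of topologically trivial gerbes is a quotient of a complex torus, and the dual of that torus will be our structure group.

\begin{thm}\label{thm:trivial}
Let $M$ be a compact complex manifold and let $h=\dim H^{2}(M,\cO)$. The following are equivalent.
\begin{enumerate}
\item[(a)] The map $H^{2}(M,\R)\to H^{2}(M,\cO)$ is surjective.
\item[(b)] There is a holomorphic principal bundle over $M$, under a complex torus of dimension $h$, which splits every topologically trivial gerbe.
\item[(c)] There is a holomorphic principal bundle over $M$, under some complex torus, which splits every topologically trivial gerbe.
\end{enumerate}
Any torus as in \textup{(c)} has dimension at least $h$. The conditions hold for every compact K\"ahler manifold.
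\end{thm}
{\bf Proof.}
Assume (a). Since $H^{2}(M,\R)$ is spanned by integral classes, there are $e_{1},\dots,e_{2h}\in H^{2}(M,\Z)$ whose images form a real basis of $H^{2}(M,\cO)$. Let $L=\Z^{2h}$ and let $\tau$ send the standard basis to the $e_{j}$. Define
\[
L^{1,0}=\{l\in L_{\C}\mid \tau(l)^{\cO}=0\}.
\]
This space has dimension $h$ and contains no non-zero real vector. Therefore it meets its conjugate in zero, and it defines a complex torus of dimension $h$. Lemma \ref{lem:exist} gives a principal bundle $p:Y\to M$ with $p^{*}e_{j}=0$ for all $j$. The classes $e_{j}^{\cO}$ span $H^{2}(M,\cO)$, so
\begin{equation}\label{eqn:zero}
p^{*}:H^{2}(M,\cO)\to H^{2}(Y,\cO)
\end{equation}
is zero. Every topologically trivial gerbe has the form $\exp(b)$, and $p^{*}\exp(b)=\exp(p^{*}b)=1$. This proves (b), which clearly implies (c).

Now let $p:Y\to M$ be a principal $T$-bundle as in (c). The image of (\ref{eqn:zero}) is a complex vector space contained in the countable image of $H^{2}(Y,\Z)$, so it is zero. Translations act trivially on the cohomology of $T$, and thus $p_{*}\cO=\cO$ and $R^{1}p_{*}\cO=\cO\otimes H^{1}(T,\cO)$. The Leray spectral sequence then shows that
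\[
d_{2}:H^{1}(T,\cO)\to H^{2}(M,\cO)
\]
is surjective. Hence $\dim T\geq h$. The inclusion $\R\to\cO$ induces a map of Leray spectral sequences and an isomorphism $H^{1}(T,\R)\to H^{1}(T,\cO)$. So the image of $d_{2}$ is contained in the image of $H^{2}(M,\R)$, which proves (a).

On a K\"ahler manifold, a class $b\in H^{0,2}(X)$ is the image of the real class $b+\overline{b}$.
\hfill $\Box$

\begin{cor}\label{cor:torsion}
On a compact K\"ahler manifold $X$, the bundle of Theorem \ref{thm:trivial} splits a subgroup of finite index in the group of torsion gerbes. If $H^{3}(X,\Z)$ is torsion free, it splits all torsion gerbes.
\end{cor}
{\bf Proof.}
The topological class of a torsion gerbe lies in the torsion subgroup of $H^{3}(X,\Z)$, which is finite.
\hfill $\Box$

\begin{ex}
Let $X$ be a K3 surface with holomorphic two-form $\sigma\neq 0$. Choose $e_{1},e_{2}\in H^{2}(X,\Z)$ whose periods $a_{j}=\int_{X}e_{j}\wedge\sigma$ are linearly independent over $\R$. Then $L^{1,0}$ is spanned by $(a_{2},-a_{1})$, and the structure group is the elliptic curve $\C/(\Z a_{1}+\Z a_{2})$. Since $H^{3}(X,\Z)=0$, the resulting threefold splits every gerbe on $X$. In the same way, on an irreducible hyperk\"ahler manifold of any deformation type, one principal elliptic bundle splits all topologically trivial gerbes.
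\end{ex}

\begin{rmk}
Condition \textup{(a)} can fail without the K\"ahler hypothesis. For a product of two primary Hopf surfaces we have $H^{2}(M,\R)=\R$ and $H^{2}(M,\cO)=\C$.
\end{rmk}

\section{Cocycles for Gerbes}\label{cocycles}
To treat a gerbe with $t(\alpha)\neq0$, we will first kill its topological class on a torus bundle. The total space is then no longer K\"ahler and need not satisfy condition (a) of Theorem \ref{thm:trivial}. We must therefore keep track of which topologically trivial gerbe we obtain. For this we use cocycles.

Let $C^{\bullet}(M,R)$ denote the normalized smooth singular cochains with coefficients in $R$. Integration lets us regard a differential form as an element of $C^{\bullet}(M,\C)$. The complex of sheaves $F^{1}\mathcal{A}^{\bullet}$ is the kernel of the surjection from the de Rham resolution of $\C$ to the Dolbeault resolution of $\cO$. It follows that the cone of $\Z\oplus F^{1}\mathcal{A}^{\bullet}\to\mathcal{A}^{\bullet}$ is quasi-isomorphic to the cone of $\Z\to\cO$, and so to $\cO^{\times}$. This is the usual description of Deligne cohomology in weight one \cite{EsVi1988}. Thus $H^{\bullet}(M,\cO^{\times})$ is computed, functorially in $M$, by the complex
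\[
\mathcal{D}^{k}(M)=C^{k+1}(M,\Z)\oplus F^{1}\mathcal{A}^{k+1}(M)\oplus C^{k}(M,\C),
\]
\[
D(c,H,\gamma)=(-\delta c,\,-dH,\,\delta\gamma-c+H).
\]
A gerbe $\alpha$ is represented by a triple $(c,H,\gamma)\in\mathcal{D}^{2}(M)$ with $\delta c=0$, $dH=0$ and $\delta\gamma=c-H$. Up to universal signs, the class of $c$ is $t(\alpha)$, and a triple $(0,0,a)$ represents $\exp([a]^{\cO})$.

\begin{lem}\label{lem:triple}
Let $\alpha$ be represented by $(c,H,\gamma)$. Suppose that $c=\delta u$ with $u\in C^{2}(M,\Z)$ and that $H=dB$ with $B\in F^{1}\mathcal{A}^{2}(M)$. Then $a=\gamma-u+B$ is a cocycle and $\alpha=\exp(\pm[a]^{\cO})$.
\end{lem}
{\bf Proof.}
We have $(c,H,\gamma)+D(u,B,0)=(0,0,a)$.
\hfill $\Box$

\medskip
The following standard consequence of Hodge theory will be used twice.

\begin{lem}\label{lem:strict}
On a compact K\"ahler manifold $X$, every exact form in $F^{1}\mathcal{A}^{3}(X)$ has a primitive in $F^{1}\mathcal{A}^{2}(X)$.
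\end{lem}
{\bf Proof.}
Let $\beta$ be any primitive. Its $(0,2)$ component is $\overline{\partial}$-closed, so it equals $\mu+\overline{\partial}\nu$, where $\mu$ is harmonic and $\nu$ has type $(0,1)$. The form $\mu$ is closed, and $\beta-\mu-d\nu$ is the required primitive.
\hfill $\Box$

\section{The Splitting Theorem for Decomposable Gerbes}\label{main}
\begin{dfn}
A gerbe $\alpha$ on $X$ is {\em topologically decomposable} if $t(\alpha)$ lies in the image of the cup product
\[
H^{1}(X,\Z)\otimes H^{2}(X,\Z)\to H^{3}(X,\Z).
\]
\end{dfn}
No condition is placed on the Hodge types of the factors.

We begin with the first stage of the tower. Apply Lemma \ref{lem:kill} with $A=H^{2}(X,\Z)$ and $K=N(X)$. This gives a principal torus bundle
\[
p:Y_{1}\to X
\]
such that $p^{*}H^{2}(X,\Z)=0$ and
\begin{equation}\label{eqn:tau}
\tau(L^{1,0})=H^{2,0}(X)\oplus H^{1,1}(X),\qquad \tau(L^{0,1})=H^{1,1}(X)\oplus H^{0,2}(X).
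\end{equation}
Choose $\eta$ and $\kappa$ as in Section \ref{bundles}. Fix a point $x\in X$, let $T=p^{-1}(x)$, and put
\[
W=\ker\big[H^{2}(Y_{1},\C)\to H^{2}(T,\C)\big].
\]
We will show that $W$ accounts for the pullbacks of all topologically decomposable gerbes, and then that a second torus bundle can kill $W$.

Identify $H^{1}(X,\C)$ with the sum of the spaces of holomorphic and antiholomorphic one-forms, all of which are closed. The space
\[
E=H^{1}(X,\C)\otimes L_{\C}=E^{2,0}\oplus E^{1,1}\oplus E^{0,2}
\]
carries the tensor product bigrading. For $\xi=\sum_{j}\theta_{j}\otimes l_{j}\in E$ put
\[
\eta(\xi)=\sum_{j}p^{*}\theta_{j}\wedge\eta(l_{j}),\qquad \kappa(\xi)=\sum_{j}\theta_{j}\wedge\kappa(l_{j}),
\]
and let $\varphi(\xi)\in H^{3}(X,\C)$ be the class of $\kappa(\xi)$. We have
\begin{equation}\label{eqn:deta}
d\eta(\xi)=-p^{*}\kappa(\xi),\qquad \eta(\xi)|_{T}=0.
\end{equation}
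If $\xi\in E^{2,0}\oplus E^{1,1}$, then it is a sum of terms in which either $\theta_{j}$ or $l_{j}$ has type $(1,0)$. Therefore
\begin{equation}\label{eqn:F1}
\xi\in E^{2,0}\oplus E^{1,1}\quad\Longrightarrow\quad \eta(\xi)\in F^{1}\mathcal{A}^{2}(Y_{1}),\quad \kappa(\xi)\in F^{1}\mathcal{A}^{3}(X).
\end{equation}

Let $I\subset H^{3}(X,\C)$ be the image of $H^{1}(X,\C)\otimes H^{2}(X,\C)$. It is the direct sum of its Hodge components $I^{p,q}$, and
\[
I^{2,1}=H^{1,0}\cdot H^{1,1}+H^{0,1}\cdot H^{2,0},\qquad I^{1,2}=H^{1,0}\cdot H^{0,2}+H^{0,1}\cdot H^{1,1}.
\]
Since $E^{1,1}=(H^{1,0}\otimes L^{0,1})\oplus(H^{0,1}\otimes L^{1,0})$, equation (\ref{eqn:tau}) gives
\begin{equation}\label{eqn:images}
\varphi(E^{1,1})=I^{2,1}\oplus I^{1,2},\qquad \varphi(E^{0,2})\subset I^{1,2}\oplus I^{0,3}.
\end{equation}
The first of these is the reason for taking $K$ to be all of $N(X)$.

\begin{lem}\label{lem:first}
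For every topologically decomposable gerbe $\alpha$ on $X$ there is a class $w\in W$ with $p^{*}\alpha=\exp(w^{\cO})$.
\end{lem}
{\bf Proof.}
Represent $\alpha$ by a triple $(c,H,\gamma)$. Our cochains are normalized, so $p^{*}c$ and $p^{*}\gamma$ vanish on all simplices in $T$.

First consider $c$. Write $[c]=\sum_{j}\theta_{j}\cup e_{j}$ with $\theta_{j}\in H^{1}(X,\Z)=H^{1}(X,x;\Z)$ and $e_{j}\in H^{2}(X,\Z)$. The class of $p^{*}c$ in the relative group $H^{3}(Y_{1},T;\Z)$ is $\sum_{j}p^{*}\theta_{j}\cup p^{*}e_{j}$, where $p^{*}\theta_{j}\in H^{1}(Y_{1},T;\Z)$. This is zero because $p^{*}e_{j}=0$. Hence
\[
p^{*}c=\delta u
\]
for an integral cochain $u$ which vanishes on all simplices in $T$.

Next consider $H$. Its class equals $[c]$, so it is real and lies in $I$. It has no $(0,3)$ component since $H\in F^{1}\mathcal{A}^{3}(X)$, and by conjugation it has no $(3,0)$ component. By (\ref{eqn:images}) there is $\xi\in E^{1,1}$ with $\varphi(\xi)=[H]$. The form $H-\kappa(\xi)$ is exact and lies in $F^{1}\mathcal{A}^{3}(X)$. By Lemma \ref{lem:strict} it equals $d\beta$ with $\beta\in F^{1}\mathcal{A}^{2}(X)$. Put
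\[
B=p^{*}\beta-\eta(\xi).
\]
By (\ref{eqn:deta}) and (\ref{eqn:F1}), we have $dB=p^{*}H$, $B|_{T}=0$ and $B\in F^{1}\mathcal{A}^{2}(Y_{1})$.

Lemma \ref{lem:triple} now gives $p^{*}\alpha=\exp(\pm[a]^{\cO})$ with $a=p^{*}\gamma-u+B$. Each of the three terms vanishes on $T$, so $[a]\in W$.
\hfill $\Box$

\begin{lem}\label{lem:second}
The subspace $K_{1}=W\cap N(Y_{1})$ satisfies $K_{1}+\overline{K_{1}}=W$.
\end{lem}
{\bf Proof.}
We first describe $W$ by differential forms. Given $\xi\in\ker\varphi$, choose $\beta\in\mathcal{A}^{2}(X)$ with $d\beta=\kappa(\xi)$. By (\ref{eqn:deta}) the form $\eta(\xi)+p^{*}\beta$ is closed and vanishes on $T$. Let $w(\xi)\in W$ be its class. It does not depend on $\beta$, because $p^{*}H^{2}(X,\C)=0$. We obtain a linear map
\[
w:\ker\varphi\to W
\]
which commutes with conjugation.

This map is an isomorphism. Indeed, consider the Leray spectral sequence of $p$ with complex coefficients. Its term in position $(1,1)$ on the second page is $E$, and the differential leaving that term is $\pm\varphi$. The Leray filtration on $H^{2}(Y_{1},\C)$ is
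\[
0=p^{*}H^{2}(X,\C)\subset W\subset H^{2}(Y_{1},\C).
\]
It therefore identifies $W$ with $\ker\varphi$, and under this identification $w(\xi)$ corresponds to $\pm\xi$.

Suppose that $\xi\in\ker\varphi$ lies in $E^{2,0}\oplus E^{1,1}$. By (\ref{eqn:F1}) and Lemma \ref{lem:strict} we can choose $\beta\in F^{1}\mathcal{A}^{2}(X)$. Then $\eta(\xi)+p^{*}\beta\in F^{1}\mathcal{A}^{2}(Y_{1})$, and so $w(\xi)\in K_{1}$. By conjugation, $w(\xi)\in\overline{K_{1}}$ whenever $\xi\in\ker\varphi$ lies in $E^{1,1}\oplus E^{0,2}$.

Now let $\xi=\xi^{2,0}+\xi^{1,1}+\xi^{0,2}$ be any element of $\ker\varphi$. The class
\[
\varphi(\xi^{0,2})=-\varphi(\xi^{2,0}+\xi^{1,1})
\]
has no $(0,3)$ component, by (\ref{eqn:F1}). By (\ref{eqn:images}) it lies in $I^{1,2}$, and it equals $\varphi(\zeta)$ for some $\zeta\in E^{1,1}$. In the decomposition
\[
\xi=(\xi^{2,0}+\xi^{1,1}+\zeta)+(\xi^{0,2}-\zeta)
\]
both summands lie in $\ker\varphi$. The map $w$ sends the first into $K_{1}$ and the second into $\overline{K_{1}}$.
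\hfill $\Box$

\begin{thm}\label{thm:main}
Let $X$ be a compact K\"ahler manifold. There are holomorphic principal torus bundles
\[
Y\xrightarrow{\ q\ }Y_{1}\xrightarrow{\ p\ }X
\]
such that $p\circ q$ splits every topologically decomposable gerbe on $X$.
\end{thm}
{\bf Proof.}
The space $W$ is spanned by the kernel $A$ of $H^{2}(Y_{1},\Z)\to H^{2}(T,\Z)$. By Lemma \ref{lem:second} we may apply Lemma \ref{lem:kill} to $Y_{1}$, $A$ and $K_{1}$. This gives a principal torus bundle $q:Y\to Y_{1}$ with $q^{*}W=0$. If $\alpha$ is topologically decomposable, then by Lemma \ref{lem:first}
\[
q^{*}p^{*}\alpha=\exp\big((q^{*}w)^{\cO}\big)=1.
\]
Neither $p$ nor $q$ depends on $\alpha$.
\hfill $\Box$

\begin{cor}\label{cor:tori}
For every complex torus $X$ there is a compact complex manifold $Y$ and a holomorphic submersion $Y\to X$ which splits every gerbe on $X$.
\end{cor}
{\bf Proof.}
The integral cohomology ring of a torus is generated in degree one.
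\hfill $\Box$

\begin{ex}
Let $X$ be a two-dimensional complex torus with trivial N\'eron--Severi group. Every element of $H^{3}(X,\Z)\cong\Z^{4}$ is the topological class of a gerbe. As observed by Ben-Bassat \cite[Example 1]{Be2012}, the cup product $H^{1}(X,\cO^{\times})\otimes H^{1}(X,\Z)\to H^{2}(X,\cO^{\times})$ is then not surjective; its image consists of topologically trivial gerbes. So Corollary \ref{cor:tori} includes gerbes which are decomposable topologically but not holomorphically.
\end{ex}

\section{Gerbes Which Cannot Be Split}\label{converse}
In this section we show that a condition on the topological class is unavoidable. The obstruction is topological, and it is of the same kind as the one in \cite{MuSt2011}, which goes back to Gottlieb. We say that a fiber bundle with fiber $F$ has {\it unipotent monodromy} if each $H^{k}(F,\R)$ has a finite filtration, invariant under the fundamental group of the base, with trivial action on the graded pieces. The following lemma is proved in the appendix.

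\begin{lem}\label{lem:formal}
Let $S$ be a compact manifold which is formal over $\R$. Let $f:Y\to S$ be a smooth fiber bundle with compact connected fiber and unipotent monodromy. Then the kernel of $f^{*}$ on $H^{3}(S,\R)$ is contained in $H^{1}(S,\R)\cdot H^{2}(S,\R)$.
\end{lem}

\begin{thm}\label{thm:iff}
Let $\alpha$ be a gerbe on a compact K\"ahler manifold $X$. The following are equivalent.
\begin{enumerate}
\item[(a)] The image of $t(\alpha)$ in $H^{3}(X,\Q)$ lies in $H^{1}(X,\Q)\cdot H^{2}(X,\Q)$.
\item[(b)] A positive power of $\alpha$ is split by the tower of Theorem \ref{thm:main}.
\item[(c)] A positive power of $\alpha$ is split by a proper holomorphic submersion with connected fibers and unipotent monodromy.
\end{enumerate}
\end{thm}
{\bf Proof.}
If (a) holds, then a positive power of $\alpha$ is topologically decomposable, which gives (b). The local systems $R^{i}p_{*}(R^{j}q_{*}\R)$ are constant, so the tower has unipotent monodromy by the Leray spectral sequence. Thus (b) implies (c). Compact K\"ahler manifolds are formal \cite{DGMS1975}, so (c) implies (a) by Lemma \ref{lem:formal}.
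\hfill $\Box$

\medskip
For classes which are detected by spheres we can drop the assumption on monodromy, and sometimes even smoothness.

\begin{thm}\label{thm:never}
Let $\alpha$ be a gerbe on a compact complex manifold $M$. Suppose that $t(\alpha)$ is non-zero on some element of $\pi_{3}(M)$. Then no positive power of $\alpha$ is split by a proper holomorphic submersion. If $M$ contains no divisors, then no positive power of $\alpha$ is split by any proper surjective holomorphic map from a complex analytic space.
\end{thm}
{\bf Proof.}
Choose a smooth map $g:S^{3}\to M$ with $g^{*}t(\alpha)\neq0$. A proper submersion $f:Y\to M$ is a smooth fiber bundle. A connected component of its pullback by $g$ is a bundle over $S^{3}$ with compact connected fiber and trivial monodromy. The sphere is formal and $H^{1}(S^{3},\R)=0$. By Lemma \ref{lem:formal}, the pullback of $t(\alpha)$ to this component is non-zero in real cohomology. Hence $f^{*}t(\alpha)$ has infinite order.

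Now suppose that $M$ has no divisors and let $f:Y\to M$ be proper and surjective. We may replace $Y$ by a resolution of singularities of an irreducible component which dominates $M$. The critical values of $f$ form a proper closed analytic subset $Z\subset M$. It has complex codimension at least two, and so real codimension at least four. By general position we can choose $g$ to avoid $Z$. Over $M\setminus Z$ the map $f$ is a smooth fiber bundle, and the preceding argument applies.
\hfill $\Box$

\begin{cor}\label{cor:CY}
Let $X$ be a compact K\"ahler manifold with $c_{1}(X)=0$ in $H^{2}(X,\R)$, and let $\alpha$ be a gerbe on $X$. A positive power of $\alpha$ is split by a proper holomorphic submersion if and only if $t(\alpha)$ vanishes on $\pi_{3}(X)$. If $X$ has no divisors, the same criterion holds for splitting by proper surjections.
\end{cor}
{\bf Proof.}
Necessity is Theorem \ref{thm:never}. By the decomposition theorem \cite{Bea1983}, $X$ has a finite \'etale cover $X'\times X''$, where $X'$ is a complex torus and $X''$ is a simply connected compact K\"ahler manifold. With rational coefficients,
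\[
H^{3}(X'\times X'')=H^{3}(X')\oplus\big(H^{1}(X')\otimes H^{2}(X'')\big)\oplus H^{3}(X'').
\]
The first two summands are spanned by cup products. The Hurewicz map $\pi_{3}(X'')\to H_{3}(X'',\Z)$ is surjective. So if $t(\alpha)$ vanishes on $\pi_{3}(X)$, its pullback has no component in the third summand. Now apply Theorem \ref{thm:iff} to the cover.
\hfill $\Box$

\begin{ex}
Let $X$ be a very general small deformation of a generalized Kummer fourfold \cite{Bea1983}. It is simply connected and K\"ahler. Its N\'eron--Severi group is zero, so it has no divisors. We have $H^{3}(X,\cO)=0$ and $b_{3}(X)=8$ \cite{GoSo1993}. By (\ref{eqn:exp}) there are gerbes on $X$ whose topological classes have infinite order. Such a class is non-zero on $\pi_{3}(X)$, by the Hurewicz theorem. Therefore none of these gerbes is split by any proper surjection, whereas all the topologically trivial gerbes on $X$ are split by one elliptic bundle.
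\end{ex}

\section{Future Directions}
The main case left open is that of a torsion gerbe whose topological class does not become a sum of cup products on any finite cover. It would be interesting to decide it for simply connected K\"ahler manifolds without meromorphic functions. One can also ask for a version of Theorem \ref{thm:main} for cup products with coefficients in a local system of lattices. The proof of Lemma \ref{lem:second} uses the Hodge decomposition, and we do not know what should replace it for a general local system.

\section{Appendix}\label{appendix}
Here we prove Lemma \ref{lem:formal}. All coefficients are real. Let $\mathcal{M}$ be the minimal Sullivan model of $S$. Formality means that there is a map of differential graded algebras $\psi:\mathcal{M}\to H^{\bullet}(S)$ which induces the identity on cohomology. Let
\[
\mathcal{M}\to(\mathcal{M}\otimes\textstyle\bigwedge U,d)
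\]
be a relative minimal model of $f$, with $U$ in positive degrees. We use the following theorem \cite[Theorem 20.3]{Ha1983}: if the fiber $F$ is connected, has cohomology of finite type, and the monodromy is unipotent, then the quotient $(\bigwedge U,\overline{d})$ by the ideal generated by $\mathcal{M}^{>0}$ has cohomology $H^{\bullet}(F)$.

Suppose that $m\in H^{3}(S)$ satisfies $f^{*}m=0$ and does not lie in $H^{1}(S)\cdot H^{2}(S)$. Choose a linear functional $z$ on $H^{3}(S)$ which vanishes on $H^{1}(S)\cdot H^{2}(S)$ and has $z(m)=1$. Let $\epsilon$ be a symbol of degree three. Define
\[
H^{\bullet}(S)\to\R\oplus\R\epsilon
\]
to be the identity in degree zero, $z(\cdot)\epsilon$ in degree three, and zero otherwise. This is an algebra map by the choice of $z$. Compose it with $\psi$ and push out the relative model along the result. We obtain a differential on $(\R\oplus\R\epsilon)\otimes\bigwedge U$ of the form
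\[
y\mapsto\overline{d}y+\epsilon\,\vartheta(y),\qquad y\in\textstyle\bigwedge U,
\]
where $\vartheta$ is a derivation of degree $-2$ which commutes with $\overline{d}$.

A cocycle representing $m$ is exact in the relative model, and its image in the pushout is $\epsilon$. The degree two part of the pushout is contained in $\bigwedge U$. So there is an element $y\in\bigwedge U$ of degree two with
\[
\overline{d}y=0,\qquad\vartheta(y)=1.
\]
The derivation induced by $\vartheta$ on $H^{\bullet}(F)$ then satisfies $\vartheta^{k}([y]^{k})=k!$ for all $k$. Thus all powers of $[y]$ are non-zero, which is impossible since $F$ is a compact manifold.
\hfill $\Box$

\end{document}
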